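# Rings of invariants as cluster subalgebras of Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fomin and Pylyavskyy conjectured that every ring of $\mathrm{SL}(V)$ invariants of vectors and covectors has natural cluster structures, depending on a cyclic ordering of the arguments. We prove this in every dimension and for all numbers of vectors and covectors. Each ordering gives an embedding of the ring into the coordinate ring of a Grassmannian, and we determine exactly when the image is a cluster subalgebra. Whenever it is, Weyl's generators are cluster or frozen variables.

## Introduction

The coordinate ring of a Grassmannian is the ring of $\mathrm{SL}(V)$ invariants of a collection of vectors, and J. Scott [Sc] showed that it is a cluster algebra. S. Fomin and P. Pylyavskyy [FP] conjectured that the same is true of the ring of invariants of $a$ covectors and $b$ vectors. The cluster structure should depend on a *signature*, the cyclic order in which vectors and covectors are listed. Their main theorem establishes this for $k=\dim V=3$, provided the signature is not alternating.

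Two extensions are known. K. Carde [Ca] treated, for all $k$, the signature in which all vectors are consecutive and $a,b\ge k$. Z. Fu [Fu] used weaves to treat all "$k$-admissible" signatures when $k$ is odd and $a+b>k^2$, with a weaker size condition for Carde's signature. He left even $k$ open.

In this paper we remove the restrictions on parity and size, and find the exact restriction on the signature. Writing each covector as a cross product of $k-1$ vectors embeds the ring of invariants into a Grassmannian cluster algebra. We show that:

- the image is a cluster subalgebra unless the signature belongs to an explicit *exceptional* family (Theorem 3.2);
- for an exceptional signature, it is not a cluster subalgebra (Theorem 3.3);
- for every $k,a,b$, the ring of invariants has a cluster structure containing Weyl's generators (Corollary 3.4).

No admissible signature is exceptional, and in particular no signature with $a\ne b$ is. For $k=3$ we recover the cluster structures of [FP].

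The proof starts from a cluster of the Grassmannian and removes its dependence on the auxiliary vectors by a sequence of degenerations, each of which takes clusters to monomials in clusters. The remaining dependence is carried by a flag that travels around the circle and shrinks as it goes. If it does not disappear, its monodromy is an obstruction.

Several ideas come from earlier work. The embedding, and the walk around the boundary, appear for $k=3$ in [FP, Theorems 8.8–8.9]. Flags attached to a signature are central in [Fu]. Lemma 5.1, which we prove directly, is a variant of results on freezing due to G. Muller [Mu], P. Cao and F. Li [CL], and F. Qin [Q]. A similar statement for raising operators is used by J. Fei and T. Liu [FL]. The iteration of leading coefficients in Lemma 6.3 is the device behind string parametrizations [BZ].

Unlike [FP, Ca, Fu], we give no closed formula for an initial seed, and we do not compare our seeds with those of [Ca, Fu] when $k>3$. Theorem 3.3 concerns only structures inherited from the Grassmannian. We do not construct the generalized cluster structures that [FP] anticipates in the alternating case.

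Sections 1–2 contain the background, and Section 3 states the results. Sections 4–7 develop the tools. The two theorems are proved in Sections 8 and 9, and their corollaries in Section 10.

## Preliminaries

### 1. $\mathrm{SL}(V)$ invariants

Let $V$ be a complex vector space of dimension $k\ge2$ with a volume form. A *signature* $\sigma$ of type $(a,b)$ is a word of length $n=a+b$ with $a$ white and $b$ black letters. Its positions, called *vertices*, are read modulo $n$. A *configuration* $u=(u_1,\dots,u_n)$ has a vector at each black vertex and a covector at each white one.

We write $R_\sigma=\mathbb C[u]^{\mathrm{SL}(V)}$, and $K_\sigma$ for its fraction field. Up to isomorphism, $R_\sigma$ depends only on $k,a,b$. It is generated by the *Weyl generators* [W]: the determinants of $k$ vectors, the determinants of $k$ covectors, and the pairings of a vector with a covector.

Put $c=k-1$ and $N=b+ca$. Replace each covector $u_j$ by a *block* of $c$ consecutive vectors $z_1,\dots,z_c$, setting
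$$u_j=\det(z_1,\dots,z_c,\ \cdot\ ).$$
This gives a list of $N$ vectors, called *columns*, and an embedding
$$R_\sigma\subset\mathcal G=\mathbb C[V^N]^{\mathrm{SL}(V)}.$$
Let $\mathcal F$ be the fraction field of $\mathcal G$. The group $H=(\mathrm{SL}_c)^a$ acts on the blocks, and $\mathbb C[V^N]^H=\mathbb C[u]$ by the First Fundamental Theorem.

The groups $H$ and $\mathrm{SL}(V)$ are connected and have no nontrivial characters. So if a rational invariant of either group is written in lowest terms, all irreducible factors of its numerator and denominator are invariant. This has the following consequences.

**Lemma 1.1.** *The ring $\mathcal G$ is factorial, $\mathcal F=\mathbb C(V^N)^{\mathrm{SL}(V)}$, $K_\sigma=\mathcal F\cap\mathbb C(u)$, and $R_\sigma=\mathcal G\cap K_\sigma$. If an element of $K_\sigma$ is a ratio of coprime elements of $\mathcal G$, then all their irreducible factors lie in $R_\sigma$.*

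### 2. Cluster algebras

As in [FP], cluster algebras are defined by quivers, and frozen variables are not inverted. A *variable* is a cluster or frozen variable. A set of variables is *compatible* if it lies in an extended cluster. We identify two cluster structures on a ring if they have the same extended clusters. The group of Laurent monomials in a set $\mathbf x$ is denoted $\Gamma(\mathbf x)$.

By the Laurent phenomenon [FZ], every element of a cluster algebra is a Laurent polynomial in each extended cluster, with no frozen variable in the denominator. We also need the following results.

**Theorem 2.1** (Cao–Li [CL, Sections 6–7]).

1. *If a cluster variable $y\in\mathbf x$ does not occur in the denominator of the Laurent expansion of a cluster variable $x$ in $\mathbf x$, then $\{x,y\}$ is compatible.*
2. *A set of pairwise compatible variables is compatible.*
3. *Two seeds containing a set $S$ of variables are connected by mutations at variables outside $S$.*

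A *cluster subalgebra* [FP, Definition 8.7] is the cluster algebra obtained from a seed by freezing some vertices and then deleting some frozen vertices that have no mutable neighbors.

The ring $\mathcal G$ is generated by the Plücker coordinates $\Delta_I$. For $N\le k+1$ it is a polynomial ring in them, and we declare them all frozen. For $N\ge k+2$ we use Scott's cluster structure [Sc], [FWZ, Section 6.7], which has the following properties.

**(G1)** Every $\Delta_I$ is a variable. Every variable is homogeneous in each column, and is irreducible [GLS, Theorem 1.3].

**(G2)** The automorphisms $\Delta_I\mapsto\Delta_{g(I)}$, for $g$ a dihedral permutation of the columns, take seeds to seeds, up to reversal of all arrows.

**(G3)** The *rectangles seed* consists of the $\Delta_I$ with $I=[1,r]\cup[i,i+k-r-1]$. It has no isolated mutable vertex. Its frozen variable $f=\Delta_{[2,k+1]}$ has only one mutable neighbor, $p=\Delta_{\{1\}\cup[3,k+1]}$. Adding $t$ times column 1 to column 2 sends $f$ to $f+tp$ and fixes the rest of the seed.

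**(G4)** The *twist* replaces each column by the cross product of the $k-1$ columns preceding it, up to sign. It sends each cluster variable to a cluster variable times a Laurent monomial in frozen variables [MS, Proposition 8.10].

## Results

### 3. Main results

**Definition 3.1.** Traverse $\sigma$, stepping up at each black vertex and down at each white one. If $a=b$, the walk is periodic, and its *height* $h$ is the difference between its maximum and its minimum. The signature is *exceptional* if
$$a=b\qquad\text{and}\qquad h\le\min(a,k)-2 .$$

For $k=2$ there are no exceptional signatures. For $k=3$ they are the alternating signatures of length at least $6$. Fu's condition of $k$-admissibility amounts to "$a\ne b$ or $h\ge k-1$", so admissible signatures are not exceptional.

**Theorem 3.2.** *If $\sigma$ is not exceptional, then $R_\sigma$ is a cluster subalgebra of $\mathcal G$, in a unique way. Its variables are the variables of $\mathcal G$ that lie in $R_\sigma$, and its extended clusters are the maximal compatible sets of these. Every Weyl generator is a variable, up to sign.*

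**Theorem 3.3.** *If $\sigma$ is exceptional, then no extended cluster of $\mathcal G$ contains $\dim R_\sigma$ elements of $R_\sigma$. In particular, $R_\sigma$ is not a cluster subalgebra of $\mathcal G$.*

**Corollary 3.4.** *For all $k\ge2$ and $a,b\ge0$, the ring of $\mathrm{SL}(V)$ invariants of $a$ covectors and $b$ vectors has a cluster structure in which all Weyl generators are variables, up to sign.*

**Corollary 3.5.** *The cluster structures of Theorem 3.2 have the following properties, up to the signs of the variables.*

1. *They are preserved by rotating or reversing the signature.*
2. *Let $\sigma'$ be obtained from $\sigma$ by deleting a letter, or by replacing $k-1$ consecutive black letters by a white one. If neither is exceptional, then $R_{\sigma'}$, with its own cluster structure, is a cluster subalgebra of $R_\sigma$.*
3. *For $k=3$, $n\ge5$ and $\sigma$ non-alternating, the structure is that of [FP, Theorem 8.1].*

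Parts 1 and 3 show that the structure of [FP] is unchanged, up to signs, when the direction around the circle is reversed, as predicted by [FP, Conjecture 8.12].

## Proofs

### 4. Recognizing cluster subalgebras

**Proposition 4.1.** *Let $\mathcal A$ be a cluster algebra, and $L$ the field generated by a subset $\mathbf x_0$ of an extended cluster $\mathbf x$. Then $\mathcal A$ has a cluster subalgebra $\mathcal A_L$ whose extended clusters are precisely the maximal compatible sets contained in $L$. Any other cluster subalgebra with fraction field $L$ is a proper subring of $\mathcal A_L$.*

*Proof.* Freeze the vertices outside $\mathbf x_0$ and their neighbors, then delete the vertices outside $\mathbf x_0$. Call the result $\mathcal A_L$, and let $S\subset\mathbf x$ consist of the elements now frozen or deleted. The extended clusters of $\mathcal A_L$ are the sets $\mathbf y\cap L$, where $\mathbf y$ is obtained from $\mathbf x$ by mutations outside $S$. They are transcendence bases of $L$, hence maximal compatible subsets of $L$.

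Let $x\in L$ be a cluster variable of $\mathcal A$. Its Laurent expansion in $\mathbf x$ involves only $\mathbf x_0$. We claim that no $y\in S$ occurs in the denominator. We may assume that $y\in\mathbf x_0$ is mutable in $\mathcal A$, so that its exchange binomial $M_++M_-$ involves some $w\notin\mathbf x_0$. The expansion of $x$ stays Laurent after mutation at $y$. Hence for $d>0$ the coefficient of $y^{-d}$ is divisible by $(M_++M_-)^d$. This coefficient does not involve $w$, while $M_+/M_-$ does, so the coefficient is zero.

By Theorem 2.1(1)–(2), the union of $S$ with any compatible subset of $L$ lies in an extended cluster. By Theorem 2.1(3), this cluster is reached from $\mathbf x$ by mutations outside $S$. This proves the first assertion.

For the second, we may take $\mathbf x_0$ to be the initial extended cluster of the other subalgebra. Its mutable vertices are then among those of $\mathcal A_L$. If it freezes one of the latter, it cannot contain the variable obtained by mutating there, because frozen variables do not occur in denominators. ∎

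### 5. Initial terms

Consider a seed with extended cluster $\mathbf r$ and no isolated mutable vertex. Suppose that a frozen variable $f$ has exactly one mutable neighbor $p$. Fix $\epsilon\in\{0,\infty\}$.

Expand a nonzero $g\in\mathbb C(\mathbf r)$ as a Laurent series at $f=\epsilon$, with coefficients in $\mathbb C(\mathbf r\setminus f)$. Its *order* is its order of vanishing there, and $\operatorname{in}(g)$ is the first term of the series, including the power of $f$. The map $\operatorname{in}$ is multiplicative. We will repeatedly use the following observation.

**(∗)** If $g_1,\dots,g_s$ have algebraically independent initial terms, then the initial term of a Laurent polynomial in the $g_i$ is found by keeping the monomials of least order and replacing each $g_i$ by $\operatorname{in}(g_i)$.

**Lemma 5.1.** *For every extended cluster $\mathbf x$ there is an extended cluster $\mathbf y$ such that $\operatorname{in}$ maps $\Gamma(\mathbf x)$ isomorphically onto $\Gamma(\mathbf y)$.*

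*Proof.* Call a seed *restricted* if it is obtained from the initial one by mutations at vertices other than $p$. In such a seed, $p$ is still the only mutable neighbor of $f$, and all variables other than $f$ lie in $\mathbb C(\mathbf r\setminus f)$. In particular, they are all fixed by $\operatorname{in}$. We find a restricted $\mathbf y$ by induction on the number of mutations leading from $\mathbf r$ to $\mathbf x$.

Suppose $\mathbf y$ works for $\mathbf x$. Mutate at $x\in\mathbf x$, with exchange relation $xx^*=M_++M_-$, to obtain $\mathbf x^*$. Here $M_+$ is the product over outgoing arrows. Write $\hat x=M_+/M_-$, and use the same notation at other mutable vertices.

If $\hat x$ has nonzero order, then $\operatorname{in}(x^*)=\operatorname{in}(M_\pm/x)$ for one of the signs, and $\mathbf y$ works for $\mathbf x^*$. Otherwise $\eta=\operatorname{in}(\hat x)\ne1$ is a monomial in $\mathbf y\setminus f$, and
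$$\operatorname{in}(x^*)=(1+\eta)\operatorname{in}(M_-/x).\tag{5.1}$$
So the elements of $\operatorname{in}(\mathbf x^*)$ are algebraically independent. Let $\pi:\Gamma(\mathbf y)\to\mathbb Z$ be the exponent of $\operatorname{in}(x)$ with respect to the basis $\operatorname{in}(\mathbf x)$. It vanishes on frozen variables. We establish three facts.

*(i) $\pi(y)\ge0$ for all $y\in\mathbf y$.* By the Laurent phenomenon and (∗), $y=\operatorname{in}(y)$ is a Laurent polynomial in $\operatorname{in}(\mathbf x^*)$. By (5.1), it equals $(1+\eta)^{\pi(y)}$ times a Laurent monomial in $\operatorname{in}(\mathbf x^*)$.

*(ii) If $y\ne p$ is mutable and $x'\in\mathbf x$, then $y$ has nonnegative exponent in $\operatorname{in}(x')$.* Indeed, by (∗) the monomial $\operatorname{in}(x')$ stays Laurent in the restricted seed obtained by mutating $\mathbf y$ at $y$.

*(iii) $\eta=\prod_y\hat y^{\,\pi(y)}$, and $\pi(p)=0$.* We keep track of arrows between frozen vertices when mutating. Then the form
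$$\omega=\sum_{x'\to x''}d\log x'\wedge d\log x''$$
is the same for all seeds [GSV]. Its expression in $\mathbf r$ shows that it is invariant under $f\mapsto sf$. Letting $s\to\epsilon$, we see that $\omega$ is also given by the sum for $\mathbf x$ with each variable replaced by its initial term.

Now contract $\omega$ with the vector field that multiplies each monomial $\gamma\in\Gamma(\mathbf y)$ by $\pi(\gamma)$. The expression in $\operatorname{in}(\mathbf x)$ gives $d\log\eta$, and the expression in $\mathbf y$ gives $\sum\pi(y)\,d\log\hat y$. This proves the formula. Since $f$ occurs in $\hat p$, but not in $\eta$ or in any other $\hat y$, we get $\pi(p)=0$.

Choose $y\in\mathbf y$ with $\pi(y)>0$. It is mutable and different from $p$. For $x'\in\mathbf x\setminus x$ we have
$$0=\pi(\operatorname{in}x')=\sum_{y'\in\mathbf y}\pi(y')\cdot\bigl(\text{exponent of }y'\text{ in }\operatorname{in}x'\bigr),$$
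and all summands are nonnegative by (i)–(iii). So $y$ does not occur in $\operatorname{in}(x')$. The exponent of $y$ therefore vanishes on $\ker\pi$, and is an integer multiple of $\pi$. Evaluating at $y$ shows that it equals $\pi$.

It follows that $\operatorname{in}(\mathbf x\setminus x)$ is a basis of $\Gamma(\mathbf y\setminus y)$, and that $\eta=\hat y$ by (iii). Now (5.1) gives $\operatorname{in}(x^*)\in y^*\,\Gamma(\mathbf y\setminus y)$. So the mutation of $\mathbf y$ at $y$ works for $\mathbf x^*$. ∎

### 6. Moving a flag

In this section $k\ge3$, $a\ge1$ and $N\ge k+2$. Flags are complete, and $A^r$ is the $r$-dimensional member of a flag $A$. If $W=P/Q$ is a subquotient, then $A|_W$ is the flag formed by the distinct subspaces $(A^r\cap P+Q)/Q$.

The block $z_1,\dots,z_c$ at a white vertex $j$ spans $E_j=\ker u_j$ and defines two flags in it:
$$X_j^r=\langle z_1,\dots,z_r\rangle,\qquad Y_j^r=\langle z_{c-r+1},\dots,z_c\rangle .$$
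The configuration $u$ and these $2a$ flags determine the columns up to the diagonal torus $T\subset H$. So they generate the field $\mathcal K=\mathbb C(V^N)^T$. Over $\mathbb C(u)$, the $2a$ flags are generic and independent.

For any vertex $j$, let $D_j^r\subset V$ be the span of $r$ cyclically consecutive columns, starting with the first column of $j$. Thus, for $0<r<k$,
$$D_j^r=\mathbb Cu_j+D_{j+1}^{r-1}\quad(j\text{ black}),\qquad D_j^r=X_j^r\quad(j\text{ white}).$$
In particular, $D_j$ is determined by $u$ and $X_{j'}$, where $j'\ge j$ is the first white vertex. For white $j$ we define a third flag in $E_j$ by $Z_j^r=E_j\cap D_{j+1}^{r+1}$.

Let $(A,B)$ be one of the pairs $(X_j,Y_j)$ or $(Y_j,Z_j)$, and let $0<r<c$. Vary $A^r$ in the pencil of subspaces between $A^{r-1}$ and $A^{r+1}$. Keep fixed $u$, the rest of $A$, and the other $2a-1$ flags; then $B$ is fixed too. Exactly one member of the pencil meets $B^{c-r}$ nontrivially. We call evaluation at this member an *elementary specialization*. Applied to an element of $\mathcal K$, it may give $0$ or $\infty$. Applied to a point of projective space over $\mathcal K$, it always gives a point.

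**Lemma 6.1.** *For each elementary specialization there are $\mathbf r,f,\epsilon$ as in Section 5 such that $K_\sigma\subset\mathbb C(\mathbf r\setminus f)$, and the specialization acts on $\mathcal K\cap\mathcal F$ as evaluation at $f=\epsilon$.*

*Proof.* For $(X_j,Y_j)$, the pencil is swept out by $z_r\mapsto z_r+tz_{r+1}$. For $(Y_j,Z_j)$, it is swept out by $z_{i+1}\mapsto z_{i+1}+tz_i$, where $i=c-r$. Both substitutions lie in $H$ and fix the remaining data. By (G2) and (G3), each acts on a suitably rotated or reflected rectangles seed by $f\mapsto f+tp$. Hence $K_\sigma$ does not depend on $f$.

In the first case, the special member corresponds to $t=\infty$, that is, to $f=\infty$. In the second,
$$f=\pm\det(z_{i+1},\dots,z_c,w_1,\dots,w_{k-r}),$$
where $w_1,w_2,\dots$ are the columns following the block. This vanishes exactly when $Y_j^r$ meets $E_j\cap D_{j+1}^{k-r}=Z_j^{c-r}$. ∎

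Call a group $\Lambda\subset\mathcal K^\times$ *ample* if $\Lambda\subset\Gamma(\mathbf x)$ for some extended cluster $\mathbf x$ of $\mathcal G$, and $K_\sigma\subset\mathbb C(\Lambda)$. For example, the $T$-invariant monomials in any extended cluster form an ample group, since they generate $\mathcal F^T$.

**Lemma 6.2.** *Apply an elementary specialization to an ample group $\Lambda$. The finite nonzero values form an ample group.*

*Proof.* By Lemma 6.1, these values form the group
$$\Lambda'=\{\operatorname{in}(\gamma):\gamma\in\Lambda\text{ has order }0\}.$$
By Lemma 5.1, it lies in some $\Gamma(\mathbf y)$. Write a nonzero $g\in K_\sigma$ as $g_1/g_2$ with $g_1,g_2\in\mathbb C[\Lambda]$. Then $g_1$ and $g_2$ have the same order, and $g=\operatorname{in}(g_1)/\operatorname{in}(g_2)$. By (∗), numerator and denominator are linear combinations of elements $\operatorname{in}(\gamma)$ with $\gamma\in\Lambda$ of that order. Dividing both by one such element shows that $g\in\mathbb C(\Lambda')$. ∎

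**Lemma 6.3.** *Let $(A,B)$ be as above, and let $\mathcal K_1$ be the field generated by $u$ and the $2a-1$ flags other than $A$. Let $W=P/Q$, where $Q\subset P\subset E_j$ are defined over $\mathbb C(u)$.*

1. *Suppose $B|_W$ is defined over a field $K_0$ with $\mathbb C(u)\subset K_0\subset\mathcal K_1$. If $K_0(A|_W)$ contains an ample group, then so does $K_0$.*
2. *If $W\ne0$, some sequence of elementary specializations takes the line $(A|_W)^1\in\mathbb P(W)$ to the line $(B|_W)^1$.*

*Proof.* For part 2, put $K_0=\mathcal K_1$. Choose a basis of $W$ over $K_0$ adapted to $B|_W$. Choose bases of $Q$ and $E_j/P$ over $\mathcal K_1$ adapted to the flags induced by $B$. Lift each basis vector of $W$ to $B^r\cap P$, and each basis vector of $E_j/P$ to $B^r$, with $r$ as small as possible. After ordering, we obtain a basis $e_1,\dots,e_c$ of $E_j$ in which $B^r=\langle e_1,\dots,e_r\rangle$, and $P,Q$ are coordinate subspaces.

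In this basis, the $A^r$ are spanned by the last $r$ columns of a unique upper unitriangular matrix $g$. The entries of $g$ above the diagonal are algebraically independent over $\mathcal K_1$. The coordinates of $A|_W$ in our basis of $W$ lie in $\mathbb C(g)$, so $K_0(A|_W)\subset K_0(g)$.

The pencil of $A^r$ is swept out by adding $t$ times column $i=c-r$ of $g$ to column $i+1$. Its special member is at $t=\infty$. For a nonzero polynomial $\varphi\in K_0[g]$, or a vector of such polynomials, let $\ell_i(\varphi)$ be the leading coefficient in $t$ after this substitution.

Give the entry $g_{ll'}$ degree $l'-l$. Then either $\varphi$ is invariant under the substitution and $\ell_i(\varphi)=\varphi$, or $\ell_i(\varphi)$ has smaller degree than $\varphi$. A polynomial invariant for all $i$ is constant, because these column operations generate the unitriangular group. Therefore applying $\ell_1,\dots,\ell_{c-1}$ cyclically eventually makes any given $\varphi$ constant.

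1. Each $\ell_i$ extends to an endomorphism of $K_0(g)^\times$. It agrees with the elementary specialization whenever the latter is finite and nonzero. An ample group $\Lambda\subset K_0(g)$ is finitely generated, so some composite $\ell$ of the $\ell_i$ maps it into $K_0$. Applying Lemma 6.2 along the same sequence produces an ample group contained in $\ell(\Lambda)$.

2. Represent $(A|_W)^1$ by a vector over $\mathbb C[g]$. The specializations act on it by the $\ell_i$, and eventually make it constant. The original line is equivariant under left multiplication of $g$ by unitriangular matrices supported on the indices of $W$. Left multiplication commutes with column operations, so this equivariance persists. The constant line is thus fixed by the unitriangular group of $W$, and equals $(B|_W)^1$. ∎

### 7. Monodromy

This section is pure linear algebra, valid for every $k\ge1$. Given a configuration $u$ and a subspace $U\subset V$, put
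$$\phi_j(U)=U+\mathbb Cu_j\quad(j\text{ black}),\qquad\phi_j(U)=U\cap\ker u_j\quad(j\text{ white}).$$
Starting from $P_0=V$ and $Q_0=0$, define for all $j\ge1$
$$P_j=\phi_j(P_{j-1}),\qquad Q_j=\phi_j(Q_{j-1}),\qquad W_j=P_j/Q_j .$$
There is a natural surjection $W_{j-1}\to W_j$ for black $j$, and a natural injection $W_j\to W_{j-1}$ for white $j$.

The $\phi_j$ preserve inclusions, so $P_{j+n}\subset P_j$ and $Q_{j+n}\supset Q_j$. Hence for large $j$ both sequences are periodic, and the natural maps give isomorphisms $\tau_j:W_j\to W_{j-1}$. Let $W$ be $W_j$ for $j$ a large multiple of $n$. The composite of the $\tau_j$ over a period is an automorphism $\tau$ of $W$, the *monodromy*.

A *trajectory with multiplier $\lambda$* is a sequence of nonzero vectors $x_0,\dots,x_n$ with $x_0=\lambda x_n$ and
$$x_{j-1}=x_j+s_ju_j\ \text{ for some }s_j\in\mathbb C\quad(j\text{ black}),\qquad x_{j-1}=x_j\in\ker u_j\quad(j\text{ white}).$$

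**Lemma 7.1.** *Every eigenvalue of $\tau$ is the multiplier of a trajectory.*

*Proof.* Lift $\tau_j$ to a linear map $P_j\to P_{j-1}$ as follows. Use the inclusion if $j$ is white, the identity if $j$ is black and $u_j\in P_{j-1}$, and the projection along $u_j$ otherwise. An eigenvalue of $\tau$ is a nonzero eigenvalue of the composite of these lifts. The successive images of an eigenvector form a trajectory. ∎

We next count trajectories up to scale. They satisfy $(\lambda-1)x_n=\sum s_ju_j$. If $\lambda\ne1$, a trajectory is determined by the $b$ vectors of $u$, by $\lambda$, and by $[s]\in\mathbb P^{b-1}$. It imposes one nontrivial linear condition on each covector. Therefore:

**(T1)** The pairs consisting of a configuration and a trajectory with $\lambda\ne1$ form an irreducible variety of dimension $kn+b-a$, or the empty set.

If $\lambda=1$ and the vectors are generic, the data $(x_n,s)$ range over a vector space of dimension $\max(k,b)$. Therefore:

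**(T2)** If $\max(k,b)\le a$, a generic configuration has no trajectory with multiplier $1$.

**Lemma 7.2.** *Let $k\le\max(a,b)$, and let $u$ be generic.*

1. *If $a\ne b$, then $W=0$.*
2. *If $a=b$, then $\dim W=\max(0,k-h)$.*
3. *If $a=b$ and $k-h\ge2$, then no positive power of $\tau$ has an eigenvalue in $\mathbb C(u)$.*

*Proof.* 1. Passing to annihilators interchanges the colors and dualizes $W$, so we may assume $a>b$. By (T1) and (T2), a generic configuration has no trajectories. Apply Lemma 7.1.

2. Let $h_j$ be the level of the walk after vertex $j$, normalized to have minimum $0$. If $h\ge k$, start with the zero subspace at level $0$ and apply the $\phi_j$. The walk reaches level $k$ within one period. The vectors and covectors used until then are independent and generic, so the subspace becomes $V$. By monotonicity $Q_j=V$ at that point, and $W=0$.

Now let $m=k-h>0$. Apply the $\phi_j$ for one period to the subspace $0$, starting at a vertex of level $0$. Do the same to $V$, starting at a vertex of level $h$. Let $\Omega_k$ be the open set of configurations for which the dimensions obtained are $h_j$ and $h_j+m$, respectively.

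On $\Omega_k$ these two sequences are periodic. By monotonicity, they coincide with $Q_j$ and $P_j$ for large $j$. So $W$ is a vector bundle of rank $m$ on $\Omega_k$, and $\tau$ is a regular automorphism of it.

The set $\Omega_k$ is nonempty. Indeed, fix a basis $e_1,\dots,e_k$, and assign $e_r$ or $e_r^*$ to each step between levels $r-1$ and $r$. Then $Q_j=\langle e_1,\dots,e_{h_j}\rangle$ and $P_j=Q_j+\langle e_{h+1},\dots,e_k\rangle$ for large $j$. For this configuration $\tau=1$.

3. Consider the hypersurface $\det(\lambda-\tau)=0$ in $\Omega_k\times\mathbb C$. Its components have dimension $kn$, and by (T2) none is given by $\lambda=1$. By Lemma 7.1, they all lie in the closure of the image of the irreducible $kn$-dimensional variety in (T1). So there is only one component, and the eigenvalues of $\tau$ are conjugate over $\mathbb C(u)$.

Suppose that $\tau^d$ has an eigenvalue in $\mathbb C(u)$. Then all eigenvalues of $\tau^d$ coincide, generically and hence everywhere on $\Omega_k$. Adding a one-dimensional summand, on which all covectors vanish, embeds $\Omega_{k-1}$ into $\Omega_k$ and adds an eigenvalue $1$ to the monodromy. So on $\Omega_{k-1}$ all eigenvalues of the monodromy are $d$-th roots of unity.

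Since $\Omega_{k-1}$ is connected and contains a point where $\tau=1$, these eigenvalues all equal $1$. There are $m-1\ge1$ of them, contradicting Lemma 7.1 and (T2). ∎

To include the case $a,b<k$, put $k'=\min(k,\max(a,b))$. For generic $u$ there is a decomposition $V=V'\oplus V''$ with $\dim V'=k'$, such that all vectors lie in $V'$ and all covectors vanish on $V''$. If $k'=k$, take $V'=V$. If $a\le b<k$, take for $V'$ the span of the vectors; the covectors are independent on it, so their common kernel contains a complement. The case $b<a<k$ is dual.

The configuration in $V'$ is generic, since for $k'<k$ it is determined up to isomorphism by its matrix of pairings. Let $W_j'$ be the subquotients obtained from $P_0=V'$ and $Q_0=0$. Then $W_j=W'_j\oplus V''$, and Lemma 7.2 gives
$$\dim W_j'\le1\text{ for large }j\iff\sigma\text{ is not exceptional}.\tag{7.1}$$

### 8. Proof of the main theorem

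We first relate the flags of Section 6 to the subquotients of Section 7. The next lemma holds for any initial pair $Q_0\subset P_0$, and so applies to $W_j'$ as well.

**Lemma 8.1.** *If $j$ is black, the nonzero members of $D_j|_{W_{j-1}}$ are preimages of members of $D_{j+1}|_{W_j}$. If $j$ is white, the proper members of $D_j|_{W_{j-1}}$ are images of members of $X_j|_{W_j}$, and $Z_j|_{W_j}=D_{j+1}|_{W_j}$.*

*Proof.* For black $j$ and any subspace $U$, the modular law gives
$$(U\cap P_j+Q_j)\cap P_{j-1}=(U+\mathbb Cu_j)\cap P_{j-1}+Q_{j-1}.$$
Take $U=D_{j+1}^{r-1}$. For white $j$, use $P_j=P_{j-1}\cap E_j$. ∎

*Proof of Theorem 3.2.* The main point is that $K_\sigma$ is generated by a subset of an extended cluster of $\mathcal G$. If $k=2$ or $a=0$, then $R_\sigma=\mathcal G$. If $k\ge3$ and $N\le k+1$, then $a<k$ and $R_\sigma$ is generated by Plücker coordinates, all of them frozen. In these cases we go directly to Step 5. Otherwise Section 6 applies.

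*Step 1: the first turn.* Start with any ample group. Visit the white vertices $j\in[1,n]$ in increasing order. At each one, apply Lemma 6.3(1) with $W=E_j$, first to $(X_j,Y_j)$ and then to $(Y_j,Z_j)$.

Take for $K_0$ the field generated by $u$ and the flags not yet eliminated. This is allowed because $Z_j$ depends only on $u$ and the $X$-flag of the next white vertex. In the very last application, take $K_0=\mathbb C(u,D_1)$ instead. We obtain an ample group in $\mathbb C(u,D_1)=\mathbb C(u,D_1|_{W_0})$.

*Step 2: further turns.* Suppose that $\mathbb C(u,D_j|_{W_{j-1}})$ contains an ample group. If $j$ is black, this field lies in $\mathbb C(u,D_{j+1}|_{W_j})$ by Lemma 8.1. If $j$ is white, it lies in $\mathbb C(u,X_j|_{W_j})$. Two applications of Lemma 6.3(1) then give ample groups in $\mathbb C(u,Y_j|_{W_j})$ and in
$$\mathbb C(u,Z_j|_{W_j})=\mathbb C(u,D_{j+1}|_{W_j}).$$
By induction, for every white $j\ge1$ there is an ample group $\Lambda\subset\mathbb C(u,X_j|_{W_j})$. We fix a large white $j$, so that $\dim W_j'\le1$ by (7.1).

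*Step 3: forgetting the flag.* If $k'=k$, then $\dim W_j\le1$, and $\Lambda\subset\mathbb C(u)$.

Suppose $a,b<k$. Then $K_\sigma$ is generated by pairings. Consider the scalar action that multiplies the vectors of $u$ by $s$ and its covectors by $s^{-1}$, and fixes the flags. It is induced by rescaling columns, so the elements of $\Lambda$ are eigenvectors for it. The invariant subgroup of $\Lambda$ is still ample, and we replace $\Lambda$ by it.

The elements of $\Lambda$ are now $\mathrm{GL}(V)$-invariant functions of $u$ and a generic flag in $W_j=W_j'\oplus V''$. The stabilizer of $u$ contains $\mathrm{GL}(V'')$. This group has a dense orbit on those flags: the action is transitive if $W_j'=0$, and $\mathrm{GL}_d$ has finitely many orbits on the flags in $\mathbb C^d\oplus\mathbb C$. So again $\Lambda\subset\mathbb C(u)$.

*Step 4: from monomials to variables.* We now have $\Lambda\subset\Gamma(\mathbf x)$ and $\mathbb C(\Lambda)=K_\sigma$. The elements of $\mathbf x$ are irreducible and pairwise non-proportional. By Lemma 1.1, each one that occurs in an element of $\Lambda$ lies in $R_\sigma$. Hence $\mathbf x\cap R_\sigma$ generates $K_\sigma$.

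*Step 5: the Weyl generators.* Proposition 4.1 gives a cluster subalgebra
$$\mathcal G_{K_\sigma}\subset\mathcal G\cap K_\sigma=R_\sigma$$
that contains every variable of $\mathcal G$ lying in $R_\sigma$. Up to sign, determinants of vectors and pairings are Plücker coordinates, hence variables. So are determinants of covectors if $k=2$.

For $k\ge3$, a determinant of $k$ covectors is, up to sign, the twist of a non-frozen Plücker coordinate. It is irreducible in $\mathcal G$, by Lemma 1.1 and the irreducibility of the generic determinant. By (G1) and (G4), it is a variable up to sign.

Thus $\mathcal G_{K_\sigma}$ contains all Weyl generators and equals $R_\sigma$. The uniqueness and the description of the extended clusters follow from Proposition 4.1. ∎

### 9. Exceptional signatures

*Proof of Theorem 3.3.* An exceptional signature has $k,a\ge3$ and $N=ka$, so Section 6 applies. Suppose that an extended cluster is $\mathbf x=\mathbf x_0\sqcup\mathbf x_1$, where $\mathbf x_0$ consists of $\dim R_\sigma$ elements of $R_\sigma$. Then $K_\sigma$ is algebraic over $\mathbb C(\mathbf x_0)$, which is algebraically closed in $\mathcal F$. So $K_\sigma=\mathbb C(\mathbf x_0)$ and $\mathcal F=K_\sigma(\mathbf x_1)$. We will construct a finite set of lines, defined over $K_\sigma$, that is permuted by the monodromy.

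Write a point $\xi\in\mathbb P^{m-1}(\mathcal F)$ as
$$\xi=\Bigl[\,\sum_\mu w_\mu\mathbf x_1^\mu\Bigr],\qquad w_\mu\in K_\sigma^m .$$
Its *corners* are the points $[w_\mu]$ for which $\mu$ is a vertex of the Newton polytope of this finite sum. They form a finite nonempty set $C(\xi)\subset\mathbb P^{m-1}(K_\sigma)$.

Equivalently, the corners are the reductions of $\xi$ at the real valuations $\nu$ of $\mathcal F$ that are trivial on $K_\sigma$ and take $\mathbb Q$-linearly independent values on $\mathbf x_1$. In particular, $C(\xi)$ is well defined and commutes with linear isomorphisms over $K_\sigma$. It has two further properties.

*(a) $C(\xi)$ is the same for all extended clusters containing $\mathbf x_0$.* By Theorem 2.1(3), it suffices to consider one mutation $xx^*=M_++M_-$ with $x\in\mathbf x_1$. For $\nu$ as above,
$$\nu(x^*)=\min\bigl(\nu(M_+),\nu(M_-)\bigr)-\nu(x).$$
This holds even if $\nu(M_+)=\nu(M_-)$, since then $1+M_+/M_-\in K_\sigma^\times$. So the values on the new $\mathbf x_1$ are again independent, and both clusters define the same set of valuations.

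*(b) If $\xi\in\mathbb P^{m-1}(\mathcal K\cap\mathcal F)$ and $\xi'$ is an elementary specialization of $\xi$, then $C(\xi')\subset C(\xi)$.* Use Lemma 6.1, and take $\mathbf y$ from Lemma 5.1. Each element of $\mathbf x_0$ is irreducible and fixed by $\operatorname{in}$, so it belongs to $\mathbf y$. Hence $\operatorname{in}$ induces an isomorphism
$$\Gamma(\mathbf x)/\Gamma(\mathbf x_0)\to\Gamma(\mathbf y)/\Gamma(\mathbf x_0).$$
By (∗), $\xi'=[\sum w_\mu\operatorname{in}(\mathbf x_1^\mu)]$, where the sum runs over the face of the Newton polytope on which the order is least. The vertices of a face are vertices of the polytope. Computing $C(\xi')$ in $\mathbf y$, as (a) permits, proves the claim.

Now consider the subquotients $W_j'$ for large $j$. They have dimension $m=\min(a,k)-h\ge2$. The space $V'$ is the span of the vectors of $u$, and we use the first $k'$ of them as a basis. In this basis, the configuration in $V'$ has coordinates in $K_\sigma$. So the spaces $W'_j$ and the isomorphisms $\tau_j$ between them are defined over $K_\sigma$. The flags induced on $W_j'$ have $\mathrm{SL}(V)$-invariant coordinates, and so are defined over $\mathcal K\cap\mathcal F$.

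For a flag $A$, let $C_j(A)\subset\mathbb P(W_j')$ be the set of corners of the line $(A|_{W_j'})^1$. If $j$ is black, Lemma 8.1 gives
$$\tau_jC_j(D_{j+1})=C_{j-1}(D_j).$$
If $j$ is white, Lemma 8.1, Lemma 6.3(2) and (b) give
$$\tau_jC_j(D_{j+1})=\tau_jC_j(Z_j)\subset\tau_jC_j(Y_j)\subset\tau_jC_j(X_j)=C_{j-1}(D_j).$$
Going once around the circle, we find that the monodromy maps the finite set $C_j(D_{j+1})$ into itself.

So some positive power of the monodromy fixes a line defined over $K_\sigma$, and has an eigenvalue in $K_\sigma$. Elements of $K_\sigma$ are rational functions of the configuration in $V'$; when $k'<k$, this is because they are functions of the pairings. This contradicts Lemma 7.2(3) for $V'$. ∎

### 10. Other proofs

*Proof of Corollary 3.4.* List all the vectors first. If $a=b$, this signature has $h=a$, so it is not exceptional. Apply Theorem 3.2. ∎

*Proof of Corollary 3.5.* 1. Rotating or reversing $\sigma$ permutes the columns dihedrally and changes the covectors at most by sign. On multihomogeneous elements, this permutation agrees up to sign with an automorphism in (G2). The description of the extended clusters in Theorem 3.2 is invariant under that automorphism.

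2. The rectangles seed on $N-1$ columns is obtained from the one on $N$ columns by freezing and deletion. So, by (G2), omitting columns gives a cluster subalgebra of $\mathcal G$. Replacing black letters by a white one does not change $\mathcal G$. In both cases, $R_{\sigma'}$ with its own structure is a cluster subalgebra of $\mathcal G$ contained in $R_\sigma$.

By Proposition 4.1, its extended clusters are the maximal compatible sets of variables of $\mathcal G$ in $K_{\sigma'}$. By Theorem 3.2, these are also the maximal compatible sets of variables of $R_\sigma$ in $K_{\sigma'}$. Now apply Proposition 4.1 with $\mathcal A=R_\sigma$ and $L=K_{\sigma'}$.

3. Replace the white letters of $\sigma$, one at a time, by pairs of black letters. No signature along the way is alternating. By [FP, Theorem 8.9], each step exhibits one of the cluster algebras of [FP] as a cluster subalgebra of the next. By [FP, Theorem 8.5], the last one is Scott's. The uniqueness in Theorem 3.2 completes the proof. ∎
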